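\documentclass[11pt, letterpaper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\tf}{\tilde{f}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{question*}{Question}

\begin{document}

\title{Being a Multiplier Ideal is Not a Constructible Condition}
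\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a one-parameter family of radical ideals on a smooth variety whose members are multiplier ideals exactly when the parameter is a root of unity. This follows from a theorem which turns the bigness of an arbitrary line bundle into the question of whether a certain radical ideal is a multiplier ideal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $I \subseteq \C[x_1, \ldots, x_n]$ be an ideal. We say that $I$ is a multiplier ideal if its localization at the origin equals $\J(\a^{\lambda})$ for some ideal $\a$ of the local ring and some $\lambda \in \Q_{>0}$. Multiplier ideals are integrally closed, and this article concerns the converse problem, studied in \cite{LW03, FJ05, LL07, LLS08, Tuc08}.

\begin{question*}
Which integrally closed ideals are multiplier ideals? Can they be singled out by algebraic conditions?
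\end{question*}

\noindent
For $n = 2$ all of them are, by Lipman--Watanabe \cite{LW03} and Favre--Jonsson \cite{FJ05}, and Tucker \cite{Tuc08} extended this to log terminal surfaces. For $n \geq 3$, Lazarsfeld and Lee \cite{LL07} found a necessary condition: no minimal $p$-th syzygy of a multiplier ideal vanishes modulo $\m^{n+1-p}$, where $\m$ is the maximal ideal. See \cite{LLS08} for singular varieties. It is reported in \cite{LL07} that Lee also excluded certain unions of general lines in $\C^3$ which this condition does not detect. One might hope to reach a characterization by finding enough further conditions of the same kind. Our main result shows that this is impossible.

\begin{theorem}
\label{family}
Let $n \geq 8$. There are forms $g_1, \ldots, g_r$ in $x_1, \ldots, x_n$ with coefficients in $\Z[t]$, and a finite set $\Sigma \subset \C$, with the following properties. For $t \in \C \setminus \Sigma$, the ideals $I_t = (g_1, \ldots, g_r)$ form a flat family of radical ideals of height two, and
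\[
I_t \text{ is a multiplier ideal} \quad \Longleftrightarrow \quad t \text{ is a root of unity.}
\]
\end{theorem}

Call a condition on ideals constructible if, in every algebraic family, it holds on a constructible subset of the base. Examples are conditions on Hilbert functions, Betti numbers, or orders of vanishing of minimal syzygies of homogeneous ideals. If all multiplier ideals satisfy such a condition, then infinitely many $I_t$ do, and hence all but finitely many do. As $\C$ is uncountable, we obtain the following.

\begin{corollary}
Let $n \geq 8$. Given countably many constructible conditions satisfied by all multiplier ideals, there is a radical ideal which satisfies all of them and is not a multiplier ideal.
\end{corollary}

The source of this behavior is a new obstruction, which is a matter of positivity and is present in every dimension $n \geq 4$. For the ideals constructed here it is the only obstruction.

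\begin{theorem}
\label{big}
Let $S$ be a smooth projective variety of dimension $d \geq 2$, and let $\Theta$ be a smooth prime divisor on $S$ with $H^0(S, K_S + \Theta) \neq 0$. Let $I \subseteq \C[x_1, \ldots, x_{d+2}]$ be the radical homogeneous ideal attached to $(S, \Theta)$ in Section~\ref{construction}. Then $I$ is a multiplier ideal if and only if $\Theta$ is big.
\end{theorem}

The ideal $I$ defines the union of the singular locus of a general projection of $S$ to $\P^{d+1}$ and the image of one further divisor on $S$. At the cost of one more variable, $\Theta$ may be replaced by any line bundle on any smooth projective variety (Lemma~\ref{reduction}). Thus an answer to the Question in five variables would have to decide which line bundles on blowups of the plane are big, a problem which contains Nagata's conjecture. We do not know whether Theorem~\ref{family} holds for $3 \leq n \leq 7$, or for ideals of finite colength.

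\smallskip

The realization of $I$ when $\Theta$ is big adapts the idea of \cite{LW03}, also used in \cite{Tuc08}, of giving one element of $I$ a coefficient slightly larger than one. The difficulty lies in the converse. Although $I$ is homogeneous, $\a$ need not be, and passing to initial forms changes the multiplier ideal. We instead single out one divisorial valuation, and show that the equation of the projected hypersurface can be corrected by terms of higher order until it is negligible for this valuation. Weak positivity then applies, much as in Kawamata's subadjunction theorem \cite{Kaw98}. To deduce Theorem~\ref{family}, we need a divisor which is big only at roots of unity. Our example is modeled on the $\mathbb{R}$-divisors of Lesieutre \cite{Les14} and Pan--Shen \cite{PS13} on blowups of ten points in the plane, and uses the projective bundle construction of Cutkosky \cite{Cut86}.

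Section 2 collects preliminary results on multiplier ideals, initial forms, and weak positivity. Theorem~\ref{big} is proved in Section 3, and Theorem~\ref{family} in Section 4.

\section{Background}

\subsection{Multiplier Ideals and the Blowup of the Origin}
\label{notation}
Let $X \subseteq \A^n$ be an affine open neighborhood of the origin. For a function $h$ on $X$, write $\ord h$ for its order at the origin and $\init(h)$ for its initial form. Let $\pi: Y \to X$ be the blowup of the origin, with exceptional divisor $E = \P^{n-1}$. Suppose $\mu = \pi \circ \rho : X' \to X$ is a projective birational morphism with $X'$ smooth, and put $E' = \rho^* E$. For a $\Q$-divisor $D$ on $X'$ with simple normal crossing support, set
\[
\J(D) = \mu_* \O_{X'}(\lceil K_{\mu} - D \rceil), \qquad \J_Y(D) = \rho_* \O_{X'}(\lceil K_{\mu} - D \rceil),
\]
where $K_{\mu} = K_{X'/X}$. If $\mu$ is a log resolution of $\a$ and $\a \O_{X'} = \O_{X'}(-G)$, then $\J(\a^{\lambda}) = \J(\lambda G)$. With $a(F) = 1 + \ord_F K_{\mu}$, a function $h$ lies in $\J(D)$ exactly when
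\begin{equation}
\label{member}
\ord_F h + a(F) > \ord_F D
\end{equation}
for all prime divisors $F$ on $X'$. Note that $\J_Y(D)$ is a fractional ideal on $Y$, and $\J_Y(D + E') = \J_Y(D)(-E)$. If $-D$ is $\mu$-nef, the higher direct images of $\O_{X'}(\lceil K_{\mu} - D \rceil)$ under $\mu$ and $\rho$ vanish, by the relative Kawamata--Viehweg theorem. We refer to this as local vanishing; see \cite[Chapter 9]{Laz04}.

\begin{lemma}
\label{generation}
If $-D$ is $\mu$-nef, then $\J_Y(D + (n-1)E')$ is generated by its global sections.
\end{lemma}

\begin{proof}
The sheaf $\O_Y(-E)$ is the restriction of $\O(1)$ to $Y \subset X \times \P^{n-1}$. By local vanishing, $\J_Y(D + jE')$ has no higher cohomology for $j \geq 0$. Hence $\J_Y(D + (n-1)E')$ is $0$-regular over $X$, and is therefore globally generated \cite[Example 1.8.24]{Laz04}.
\end{proof}

\subsection{Initial Forms}
From now on, put $N = n(n+2)$. The following lemma converts generation on $Y$ into a statement about initial forms, with a bound depending only on $n$.

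\begin{lemma}
\label{initial}
Let $p$ be an irreducible form, let $\eta$ be the generic point of the hypersurface $\{p = 0\} \subset E$, and let $z$ be a linear form not divisible by $p$. Suppose $Q_1, \ldots, Q_s$ are functions on $X$ with
\[
z^n \in (Q_1, \ldots, Q_s, z^{n+1}) \O_{Y, \eta}.
\]
Then some $Q \in (Q_1, \ldots, Q_s)$ has an initial form of degree $N$ which is not divisible by $p$.
\end{lemma}

\begin{proof}
Let $B = \C[x_1/z, \ldots, x_n/z]$, and let $\bar{p} \in B$ be the dehomogenization of $p$. Then $\O_{Y,\eta}/(z^{n+1})$ is free over the discrete valuation ring $B_{(\bar{p})}$, with basis $1, z, \ldots, z^n$. In this basis, the elements $z^j Q_i$ have coordinates in $B$ of degree at most $n$. They generate a submodule containing $z^n$, and we may choose from among them a basis $w_1, \ldots, w_r$ of this submodule, with $r \leq n+1$.

Put $m = n(n+1)$. By Cramer's rule, the coordinates of $z^n$ in the basis $w_i$ are quotients of polynomials of degree at most $m$ with a common denominator. Cancelling a power of $\bar{p}$, we find $c, c_i \in B$ of degree at most $m$ such that $\bar{p} \nmid c$ and
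\[
\sum c_i w_i \equiv c z^n \pmod{z^{n+1}}.
\]
Each $z^m c_i$ is a form, so $Q = \sum z^m c_i w_i$ lies in $(Q_1, \ldots, Q_s)$. Its initial form is $z^{m+n} c$, which has degree $N$ and is not divisible by $p$.
\end{proof}

\subsection{Weak Positivity}
We use Viehweg's theorem that $\phi_* \omega_{T/S}$ is weakly positive for every surjective morphism $\phi: T \to S$ of smooth projective varieties (\cite{Vie83}; see also \cite[Theorem 1.1]{Fuj14}). Direct summands of weakly positive sheaves are weakly positive, and a line bundle receiving a nonzero map from a weakly positive sheaf is pseudoeffective. The following is a standard consequence.

\begin{lemma}
\label{positivity}
Let $\phi: F \to S$ be a surjective morphism of smooth projective varieties. Let $\cL \sim_{\Q} K_F + \Gamma + A$ be a line bundle, where $A$ is an ample $\Q$-divisor and $\Gamma$ is a simple normal crossing $\Q$-divisor with coefficients in $[0,1)$. If $L$ is a divisor on $S$ and there is a nonzero map $\phi_* \cL \to \O_S(K_S + L)$, then $L$ is big.
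\end{lemma}

\begin{proof}
Fix a very ample $H$ on $S$, and an integer $r$ such that $A - \frac{1}{r}\phi^* H$ is ample. Take a Bloch--Gieseker cover $\sigma: S' \to S$ with $\sigma^* H \sim rH'$ \cite[Theorem 4.1.10]{Laz04}. It is a component of the pullback of a general translate of the $r$-th power map of projective space. By Kleiman's transversality theorem, we may thus assume that $S'$ and $F' = F \times_S S'$ are smooth, and that $\Gamma$ pulls back to a simple normal crossing divisor $\Gamma'$ with the same coefficients. Let $\phi': F' \to S'$ be the projection and $\cL'$ the pullback of $\cL$. Define $\cM$ by
\[
\omega_{F'/S'} \otimes \cM = \cL' \otimes \phi'^* \O_{S'}(-\sigma^* K_S - H').
\]
Then $\cM$ is $\Q$-linearly equivalent to the sum of $\Gamma'$ and an ample $\Q$-divisor. So $\cM^m = \O_{F'}(m\Gamma' + B)$ for some $m \geq 2$ and a general smooth divisor $B$. As $\lfloor \Gamma' + B/m \rfloor = 0$, the sheaf $\omega_{F'} \otimes \cM$ is a direct summand of the direct image of the canonical sheaf of a resolution of the associated cyclic cover \cite[\S 3]{EV92}. Hence
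\[
\phi'_*(\omega_{F'/S'} \otimes \cM) = \sigma^* \phi_* \cL \otimes \O_{S'}(-\sigma^* K_S - H')
\]
is weakly positive. It admits a nonzero map to $\O_{S'}(\sigma^* L - H')$, so $\sigma^* L - H'$ is pseudoeffective. Since $H'$ is ample, $L$ is big.
\end{proof}

\section{Main Theorem}

\subsection{Constructing $I$}
\label{construction}
Let $S$ be a smooth projective variety of dimension $d \geq 2$, and let $L$ be a divisor with $H^0(S, K_S + L) \neq 0$. In Theorem~\ref{big} we take $L = \Theta$. Put $n = d + 2$, and recall that $N = n(n+2)$. Choose a very ample divisor $H_0$, and a multiple $H = cH_0$ such that
\[
c > 2N^2, \qquad (K_S + L - H) \cdot H_0^{d-1} < 0.
\]
Let $e = H^d$, so that $e > N$.

Let $\nu: S \to \P^{n-1}$ be a general projection of the embedding given by $H$. All we require is that $\nu$ is finite and birational onto a hypersurface $Z = \{f = 0\}$ of degree $e$, and that $Z$ has normal crossings in codimension one. To see that a general projection has these properties, cut by a general plane and recall that a general projection of a smooth curve to $\P^2$ is birational onto a nodal curve \cite[IV.3.10]{Har77}. By duality for $\nu$, the conductor of $Z$ is $\nu_* \O_S(-C)$ for a divisor $C$ with
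\[
K_S + C \sim (e - n)H.
\]
This divisor is reduced, and $\nu(C) = \Sing Z$.

Finally, choose an integer $k \geq e(N + n + 2)$ and a prime divisor
\[
W \in |(k + n - e)H - L|
\]
not contained in $C$. This is possible for all large $k$. We define $I \subseteq \C[x_1, \ldots, x_n]$ to be the homogeneous ideal of the reduced subscheme
\[
V = \Sing Z \cup \nu(W) \subset \P^{n-1}.
\]
It is a radical ideal, all of whose minimal primes have height two.

\begin{lemma}
\label{properties}
\begin{enumerate}[(a.)]
\item For every $j$, restriction to $S$ identifies $I_j/(f)_j$ with $H^0(S, jH - C - W)$, and
\[
jH - C - W \sim K_S + L + (j - k)H.
\]
In particular, $f \in I \subseteq (f) + \m^k$, and $I$ contains a form of degree $k$ not divisible by $f$.
\item Two coprime forms of degree $N$ cannot both vanish along a prime divisor of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\nu_* \O_S(-C-W)$ lies in the conductor, and hence in $\O_Z$. As $C + W$ is reduced, it is the ideal sheaf of $V$ in $Z$. Sections of $\O_Z(j)$ lift to forms, which gives the identification in (a). The linear equivalence is immediate from the definitions. The group in question is nonzero for $j = k$ by hypothesis, and zero for $j < k$ by the choice of $c$.

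For (b), let $B$ be a prime divisor of $S$. Since $Z$ has normal crossings in codimension one, $B \to \nu(B)$ has degree at most two. Thus $\deg \nu(B) \geq \frac{1}{2} H^{d-1} \cdot B > N^2$. By B\'ezout's theorem, $\nu(B)$ is not a component of a complete intersection of two forms of degree $N$.
\end{proof}

Theorem~\ref{big} will follow from this slightly more general statement.

\begin{proposition}
\label{main}
\begin{enumerate}[(a.)]
\item Suppose $L \sim_{\Q} A + \Delta_S$, where $A$ is ample, $\Delta_S$ is effective, and $(S, \Delta_S)$ is klt. Then $I = \J(\A^n, \a^{\lambda})$ for some homogeneous ideal $\a$ and some $\lambda \in \Q_{>0}$.
\item If $I$ is a multiplier ideal, then $L$ is big.
\end{enumerate}
\end{proposition}

\subsection{Choosing $\a$ and $\lambda$}
Here we prove Proposition~\ref{main}(a). Choose a rational $0 < \delta < 1$ such that $A - \delta(H + C)$ is ample and $(S, \Delta_S + \delta C)$ is klt. Adding a general effective $\Q$-divisor in the former class, we obtain
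\[
L \sim_{\Q} \delta H + B, \qquad B \geq \delta C, \qquad (S, B) \text{ klt}.
\]
Put $\theta = k + n - e - \delta$, so that $W + B \sim_{\Q} \theta H$. For $m$ large and divisible, $m(W + B)$ is the divisor of a section of $\O_S(m \theta H)$ which vanishes along $C$. This section lies in the conductor, so it is the restriction of a form $g$ of degree $m\theta$. Fix an integer $b > \max\{e, 2m\}$, and set
\[
\a = (f^m, g^b), \qquad \lambda = \frac{b+1}{bm}.
\]

\begin{lemma}
We have $\J(\a^{\lambda}) \subseteq I$.
\end{lemma}

\begin{proof}
As $I$ is radical, it suffices to show that $\J(\a^{\lambda})$ is a proper ideal at each minimal prime of $I$. The local ring there is regular of dimension two.

At a prime coming from $\Sing Z$, the form $f$ has order two and $g$ has order at least one. Thus $\a$ has order at least $2m$, and $2m\lambda > 2$.

At the prime coming from $\nu(W)$, we may choose regular parameters $f, u$, and then $g \in (f, u^m)$. The monomial valuation with $w(f) = b$ and $w(u) = 1$ has log discrepancy $b + 1$. It satisfies $w(\a) \geq bm$, so $\lambda w(\a) \geq b + 1$.
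\end{proof}

\begin{lemma}
We have $I \subseteq \J(\a^{\lambda})$.
\end{lemma}

\begin{proof}
First, $\J(\a^{\lambda}) \supseteq \J(f^{1 + 1/b}) = f \cdot \J(f^{1/b}) = (f)$, because $f$ has multiplicity less than $b$ at every point. It remains to treat a form $h \in I_j$ not divisible by $f$. Then $j \geq k$.

Let $\mu: X' \to \A^n$ be a log resolution of $\a \cdot (fg)$, with $\a\O_{X'} = \O_{X'}(-G)$. Let $Z'$ be the strict transform of the cone $\hat{Z}$ over $Z$, and put
\[
\Phi = \mu^* \dv(f), \qquad \Psi = \tfrac{1}{m} \mu^* \dv(g), \qquad P = K_{\mu} + Z' - \Phi - \lfloor \Psi \rfloor.
\]
Along every prime divisor,
\[
\lambda G = \min\{ (1 + \tfrac{1}{b})\Phi, \, (b+1)\Psi \} \leq \Phi + \Psi,
\]
since the right side is a convex combination of the two terms in the minimum. Moreover, $Z'$ occurs in neither $G$ nor $P$. Hence $\mu_* \O_{X'}(P) \subseteq \J(\a^{\lambda})$. By local vanishing for $\Phi + \Psi$, every section of $\O_{Z'}(P)$ lifts to $\mu_* \O_{X'}(P)$. So it is enough to show that $h|_{Z'}$ is a section of $\O_{Z'}(P)$.

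Let $\omega$ be the residue of $dx_1 \wedge \cdots \wedge dx_n / f$ along $\hat{Z}$. By adjunction, $P|_{Z'} = \dv(\omega) - \lfloor \Psi|_{Z'} \rfloor$. We must therefore show that all coefficients of $\dv(h\omega) - \frac{1}{m}\dv(g)$ on $Z'$ are greater than $-1$.

The total space $\beta: T \to S$ of $\O_S(-H)$ is proper and birational over $\hat{Z}$. Let $T_0$ be its zero section. The form $\omega$ is homogeneous of degree $n - e$, so its divisor on $T$ is $(n - e - 1)T_0 - \beta^* C$. Consequently, on $T$,
\begin{align*}
\dv(h\omega) - \tfrac{1}{m} \dv(g) &= (j + n - e - 1 - \theta) T_0 + \beta^*(\dv(h|_S) - C - W - B) \\
&\geq -(1 - \delta) T_0 - \beta^* B.
\end{align*}
The pair $(T, (1-\delta)T_0 + \beta^* B)$ is klt. This gives the required inequality on every smooth model of $\hat{Z}$.
\end{proof}

\subsection{Choosing a Valuation}
We turn to Proposition~\ref{main}(b). Assume that $I\O_X = \J(\a^{\lambda})$ on an affine neighborhood $X$ of the origin, and write $I$ also for $I\O_X$. We use the notation of Section~\ref{notation}, with $\mu$ a log resolution of $\a \cdot \m \cdot (f)$.

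There is an effective exceptional divisor on $X'$ whose negative is $\mu$-ample \cite[Lemma 2.62]{KM98}. Add a small multiple of it to $\lambda G$, and then slightly increase the coefficients along the components of $E'$. We obtain a $\Q$-divisor $\Delta$ such that $\J(\Delta) = I$, the divisor $-\Delta$ is $\mu$-ample, and the numbers
\[
\tau_F = k + \frac{a(F) - \ord_F \Delta}{\ord_F E'}
\]
are distinct as $F$ runs over the components of $E'$. By Lemma~\ref{generation},
\begin{equation}
\label{contained}
\J_Y(\Delta + (n-1)E') \subseteq I\O_Y \subseteq (f, \m^k)\O_Y.
\end{equation}
Comparing orders along $E$ in \eqref{contained}, and applying \eqref{member} to $f \in I$, we find
\begin{equation}
\label{order}
e \leq \ord_E \Delta < e + n.
\end{equation}

Let $\zeta$ be the generic point of $Z \subset E \subset Y$, and fix a nonzero linear form $z$. Then $z$ and $f/z^e$ are regular parameters of $\O_{Y, \zeta}$. Among the components of $E'$ whose image in $Y$ contains $\zeta$, let $F$ be the unique one minimizing $\tau_F$, and put $\tau = \tau_F$.

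\begin{lemma}
\label{center}
We have $0 < \tau \leq n$ and $\rho(F) = Z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{properties}(a), $I$ contains a form which is a unit multiple of $z^k$ at $\zeta$. So $z^k \in \J_Y(\Delta)_{\zeta}$. By \eqref{member}, it follows that $\tau > 0$, and that for $s \geq 0$ we have $z^k \in \J_Y(\Delta + sE')_{\zeta}$ if and only if $s < \tau$. If $\tau > n$, we would have $z^{k-1} \in \J_Y(\Delta + (n-1)E')_{\zeta}$, contrary to \eqref{contained}. Finally, \eqref{order} gives $\tau_E > k - e > n$. So $F$ is not the strict transform of $E$, and its image is $Z$.
\end{proof}

Consider the valuation $v = \ord_F / \ord_F(E')$. It is centered at $\zeta$ and $v(z) = 1$. Hence, for every nonzero function $h$ on $X$,
\begin{equation}
\label{value}
v(h) \geq \ord h, \quad \text{with equality if and only if } f \nmid \init(h).
\end{equation}
By \eqref{member} and the definition of $\tau$, for rational $\epsilon, s \geq 0$ we also have
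\begin{equation}
\label{lower}
h \in \J(\Delta + \epsilon \mu^*\dv(f) + sE') \quad \Longrightarrow \quad v(h) > k - \tau + \epsilon v(f) + s.
\end{equation}
In particular, $v(f) > k - n$.

\subsection{Correcting the Equation}
The last estimate is not quite enough for our purposes. In this section we modify $f$ so that its value exceeds $k + n$. The first step is to find elements of $I$ with small order and large value.

\begin{lemma}
\label{pair}
There are $h_1, h_2 \in I$ with $v(h_i) > k + n + N$ and $\init(h_i) = q_i f$, where $q_1$ and $q_2$ are coprime forms of degree $N$.
\end{lemma}

\begin{proof}
Put $D = \Delta + \frac{1}{e}\mu^* \dv(f) + (n-1)E'$, so that $\J(D) \subseteq I$. By \eqref{lower} and the choice of $k$, every $h \in \J(D)$ satisfies
\[
v(h) > k - 1 + \frac{k - n}{e} \geq k + n + N.
\]

Let $p$ be an irreducible form not proportional to $f$, and let $\eta$ be the generic point of $\{p = 0\} \subset E$. Let $y$ be a linear form not divisible by $p$. At $\eta$, the function $f$ is a unit multiple of $y^e$. Thus $\J_Y(D)$ agrees with $\J_Y(\Delta)(-nE)$ at $\eta$, and contains $y^{e+n}$ there because $f \in \J(\Delta)$.

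By Lemma~\ref{generation}, $\J_Y(D)$ is generated by elements of $\J(D)$. Write these generators as $Q_i f + r_i$ with $r_i \in \m^k$. As $k > e + n$, dividing by $f$ shows that $y^n \in (Q_1, \ldots, Q_s, y^{n+1})\O_{Y, \eta}$. Lemma~\ref{initial} now gives an element $Qf + r$ of $\J(D)$, with $r \in \m^k$, such that $\init(Q)$ has degree $N$ and is not divisible by $p$. Since $k > e + N$, its initial form is $\init(Q)f$.

The forms $q$ of degree $N$ such that $qf$ is the initial form of an element of $\J(D)$ make up, together with zero, a vector space. We have shown that no such $p$ divides all of them, and neither does $f$, as $N < e$. Two general members are therefore coprime.
\end{proof}

We will use the following division procedure. Suppose $\tf \in I$ has $\init(\tf) = f$, and let $M$ be an integer. Given $h \in I$, subtract a multiple of $\tf$ whenever the current initial form is divisible by $f$. After finitely many steps we obtain
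\begin{equation}
\label{division}
h = Q\tf + r, \qquad r \in I, \qquad \ord Q \geq \ord h - e,
\end{equation}
where either $f \nmid \init(r)$ or $\ord r > M$. If $\init(h) = qf$, we may take $\init(Q) = q$. Since $I$ is homogeneous, all homogeneous components of $r$ belong to $I$.

\begin{lemma}
\label{corrected}
There is $\tf \in I$ with $\init(\tf) = f$ and $v(\tf) > k + n$.
\end{lemma}

\begin{proof}
Suppose not. As $v$ is discrete, we may choose $\tf \in I$ with $\init(\tf) = f$ such that $j = v(\tf) \leq k + n$ is maximal. Apply \eqref{division} to the elements $h_i$ of Lemma~\ref{pair}, with $M = k + n + N$, and write $h_i = Q_i \tf + r_i$. By \eqref{value},
\[
v(Q_i \tf) = N + j < v(h_i).
\]
So $v(r_i) = N + j \leq M$. It follows that $s_i = \init(r_i)$ is not divisible by $f$ and has degree $N + j$. In particular, $j$ is an integer. Discarding terms of larger value, we get
\begin{equation}
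\label{cancel}
v(q_i \tf + s_i) > N + j \qquad (i = 1, 2).
\end{equation}
Thus the form $q_2 s_1 - q_1 s_2$, of degree $2N + j$, has value greater than $2N + j$. By \eqref{value} it is divisible by $f$.

Now $s_i \in I$, so $s_1/q_1$ and $s_2/q_2$ define the same nonzero rational section of $\O_S(jH - C - W)$. By Lemma~\ref{properties}(b), this section has no pole along any prime divisor, so it is regular. By Lemma~\ref{properties}(a), it is the restriction of a form $g \in I_j$, and $j \geq k > e$. Since $f$ divides $q_1 g - s_1$, we have $v(q_1 g - s_1) > N + j$. Together with \eqref{cancel}, this gives $v(\tf + g) > j$. As $\init(\tf + g) = f$, we have contradicted the choice of $\tf$.
\end{proof}

\subsection{Conclusion of Proof}
The divisor $F$ is smooth and projective. The surjection $F \to Z$ factors through the normalization as $\phi: F \to S$, and $\O_F(-E') = \phi^* \O_S(H)$. Put
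\[
D = \Delta + \tau E', \qquad P = \lceil K_{\mu} - D \rceil + F, \qquad \cL = \O_F(P).
\]
By the definition of $\tau$, the coefficient of $D$ along $F$ is an integer, and $P$ agrees with $-kE'$ along $F$. By adjunction,
\begin{equation}
\label{adjunction}
\cL \sim_{\Q} K_F + \{D\}|_F - D|_F,
\end{equation}
where $\{D\}$ denotes the fractional part and $-D|_F$ is ample.

\begin{lemma}
\label{subsheaf}
The sheaf $\phi_* \cL$ is a nonzero subsheaf of $\O_S(kH - C - W)$.
\end{lemma}

\begin{proof}
Because $F$ is the unique minimizer of $\tau_F$, the function $z^k$ is a section of $\O_{X'}(P)$ over a neighborhood of $\rho^{-1}(\zeta)$. Its restriction to $F$ is nonzero, so $\phi_* \cL \neq 0$.

At the generic point of $F$, we may identify $\cL$ with $\O_F(-kE') = \phi^* \O_S(kH)$. Let $\ell \geq 0$. We claim that, under this identification, every global section of
\[
\cL \otimes \phi^* \O_S(\ell H) = \O_F(P - \ell E')
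\]
is the pullback of a section of $\O_S((k + \ell)H - C - W)$. The lemma follows from the claim, since $\phi_* \cL \otimes \O_S(\ell H)$ is globally generated for large $\ell$.

By local vanishing for $D + \ell E'$, any such section is the restriction of some $h \in \mu_* \O_{X'}(P - \ell E')$. As $\tau > 0$ and $\ord_F D$ is an integer, $P \leq \lceil K_{\mu} - \Delta \rceil$. Hence $h \in I$. The coefficient of $P - \ell E'$ along $F$ gives $v(h) \geq k + \ell$. Its coefficient along $E$, together with \eqref{order}, gives $\ord h > e - n + \ell$.

Take $\tf$ from Lemma~\ref{corrected}, and write $h = Q\tf + r$ as in \eqref{division}, with $M = k + \ell$. Then
\[
v(Q\tf) \geq \ord Q + v(\tf) > (\ell - n) + (k + n) = k + \ell.
\]
Therefore $v(r) \geq k + \ell$, and \eqref{value} shows that $\ord r \geq k + \ell$. Let $r_0 \in I$ be the homogeneous component of $r$ of degree $k + \ell$. Then $v(h - r_0) > k + \ell$, so $h$ and $r_0$ have the same restriction to $F$. The restriction of $r_0$ is $\phi^*(r_0|_S)$, and the claim follows from Lemma~\ref{properties}(a).
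\end{proof}

Recall that $kH - C - W \sim K_S + L$. By \eqref{adjunction} and Lemma~\ref{subsheaf}, we may apply Lemma~\ref{positivity} and conclude that $L$ is big. This completes the proof of Proposition~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{big}]
It remains to check that a big smooth prime divisor $\Theta$ satisfies the hypothesis of Proposition~\ref{main}(a). Write $\Theta \sim_{\Q} A + a\Theta + B$, where $A$ is ample, $a \geq 0$, and $B$ is effective and does not contain $\Theta$. Necessarily $a < 1$, so after subtracting $a\Theta$ and rescaling we may assume $a = 0$. Then
\[
\Theta \sim_{\Q} \epsilon A + \big( (1 - \epsilon)\Theta + \epsilon B \big).
\]
For small $\epsilon > 0$ the pair $(S, \Theta + \epsilon B)$ is plt, so $(S, (1-\epsilon)\Theta + \epsilon B)$ is klt.
\end{proof}

\section{Roots of Unity}

\subsection{Projective Bundles}
We use the following fact \cite[Lemma 2.3.2]{Laz04}: the bundle $\O(1)$ on $\P(L_0 \oplus L_1)$ is big if and only if some convex combination of $L_0$ and $L_1$ with rational coefficients is big. It shows first that Theorem~\ref{big} covers all line bundles.

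\begin{lemma}
\label{reduction}
Let $L_0$ be a line bundle on a smooth projective variety $S_0$ of positive dimension. Let $\Theta_0 \in |\O(1)|$ be the section of $P = \P(\O \oplus L_0)$ defined by the first summand. Choose a very ample $A$ with $H^0(P, K_P + A + \Theta_0) \neq 0$. Let $S \to P$ be the double cover branched along a general member of $|2A|$, and let $\Theta$ be the preimage of $\Theta_0$. Then $(S, \Theta)$ satisfies the hypotheses of Theorem~\ref{big}, and $\Theta$ is big if and only if $L_0$ is big.
\end{lemma}

\begin{proof}
The branch divisor is smooth, and meets $\Theta_0$ transversally in a nonempty set. So $S$ and $\Theta$ are smooth and irreducible. The divisor $K_S + \Theta$ is the pullback of $K_P + A + \Theta_0$. Finally, $\Theta$ is big if and only if $\Theta_0$ is, and this holds if and only if $L_0$ is big.
\end{proof}

\subsection{Ten Points on a Nodal Cubic}
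The map $u \mapsto (u : u^2 : u^3 - 1)$ identifies $\C^*$ with the smooth locus of a nodal plane cubic. A divisor $\sum m_i [u_i]$ of degree $3a$ on the cubic is linearly equivalent to $a$ times a line section exactly when $\prod u_i^{m_i} = 1$.

Suppose $t \in \C^*$ is not a root of unity of order at most nine. Let $T_t$ be the blowup of $\P^2$ at the ten distinct points $u_i = t^{i-2}$, $i = 1, \ldots, 10$. Denote by $\ell$ the class of a line, by $E_i$ the exceptional curves, and by $D \in |-K|$ the strict transform of the cubic. Consider the classes
\[
\beta = \ell - E_1 - E_2 - E_3, \qquad \gamma = 21\ell - 7\sum_{i=1}^{3} E_i - 6\sum_{i=4}^{10} E_i, \qquad \xi = \gamma - \sqrt{21}\,\beta.
\]
One checks that
\[
D^2 = -1, \quad D \cdot \beta = D \cdot \gamma = \beta \cdot \gamma = 0, \quad \beta^2 = -2, \quad \gamma^2 = 42, \quad \xi^2 = 0, \quad \xi \cdot \ell > 0.
\]
Since $u_1 u_2 u_3 = 1$, the class $\beta$ is that of an irreducible curve disjoint from $D$.

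\begin{lemma}
\label{surface}
\begin{enumerate}[(a.)]
\item If $t$ is not a root of unity, then $\xi$ is nef on $T_t$.
\item If $t$ is a root of unity, then $\gamma - s\beta$ is big on $T_t$ for some rational $s$ with $\sqrt{21} < s < 5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Hodge index theorem, $\xi$ is nonnegative on every effective class of nonnegative square. Also $\xi \cdot D = 0$. By adjunction, any other irreducible curve $\Gamma$ of negative square has either $\Gamma^2 = -1$ and $D \cdot \Gamma = 1$, or $\Gamma^2 = -2$ and $D \cdot \Gamma = 0$. In the first case $(\Gamma + D)^2 = 0$, so $\xi \cdot \Gamma = \xi \cdot (\Gamma + D) \geq 0$.

In the second case, write $\Gamma = a\ell - \sum m_i E_i$ with $a \geq 1$, $m_i \geq 0$, and $\sum m_i = 3a$. As $\Gamma$ is disjoint from $D$ and $t$ is not a root of unity, $\sum (i-2)m_i = 0$. If $\Gamma \neq \beta$, then $m_1 + m_2 + m_3 \leq a$, and so
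\[
\sum (i - 2) m_i \geq -m_1 + 2\sum_{i \geq 4} m_i \geq -a + 4a > 0,
\]
a contradiction. Hence $\Gamma = \beta$, and $\xi \cdot \beta = 2\sqrt{21} > 0$.

(b) Let $t$ have order $q$. By the theory of Pell's equation, there are positive integers $x, y$ with $x^2 - 21y^2 = 1$ and $q \mid y$. The class $\alpha = y\gamma - x\beta$ satisfies
\[
\alpha^2 = -2, \qquad K \cdot \alpha = 0, \qquad \ell \cdot \alpha = 21y - x > 0.
\]
Its restriction to $D$ is trivial, as $\O_D(\beta)$ is trivial and $\O_D(\gamma)$ is $q$-torsion. Consider the sequence
\[
0 \to \O(K + \alpha) \to \O(\alpha) \to \O_D \to 0.
\]
Since $h^2(K + \alpha) = h^0(-\alpha) = 0$ and $h^1(\O_D) = 1$, we have $h^1(\alpha) \geq 1$. By Riemann--Roch, $\chi(\alpha) = 0$, while $h^2(\alpha) = h^0(K - \alpha) = 0$. So $\alpha$ is effective.

The class $\gamma$ is big, having positive square and positive degree. Thus $\gamma - s\beta$ is big for $0 \leq s < x/y$, and $x/y > \sqrt{21}$.
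\end{proof}

\subsection{Conclusion of Proof}
We now prove Theorem~\ref{family}. On the product $T_t \times T_2$, consider the classes
\[
L_s = \mathrm{pr}_1^*(\gamma - s\beta) + \mathrm{pr}_2^*(s\gamma - 21\beta).
\]
They depend affinely on $s$, and $L_s$ is big if and only if both classes in parentheses are big. Let $M_t$ be the line bundle $\O(1)$ on the fivefold $\P(L_4 \oplus L_5)$. Then $M_t$ is big if and only if $L_s$ is big for some rational $s \in [4, 5]$.

Suppose $t$ is not a root of unity. Then $\xi$ is nef on both $T_t$ and $T_2$, so it is positive on every big class. If $L_s$ were big, we would have both
\[
\xi \cdot (\gamma - s\beta) = 2\sqrt{21}\,(\sqrt{21} - s) > 0 \qquad \text{and} \qquad \xi \cdot (s\gamma - 21\beta) = 42\,(s - \sqrt{21}) > 0,
\]
which is absurd. Suppose instead that $t$ is a root of unity, and take $s$ from Lemma~\ref{surface}(b). Then $s\gamma - 21\beta$ has square $42(s^2 - 21) > 0$ and positive degree, so it is big on $T_2$. Hence $M_t$ is big if and only if $t$ is a root of unity.

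The fivefold and its line bundle are defined over the field $\Q(t)$. Over this field, apply Lemma~\ref{reduction} to obtain a sixfold $S$ with a divisor $\Theta$, and then apply the construction of Section~\ref{construction}. The general choices involved are made in linear systems and Grassmannians, so they can be made over $\Q(t)$. We obtain a geometrically radical homogeneous ideal in eight variables. Choose generators $g_1, \ldots, g_r$ with coefficients in $\Z[t]$.

Now spread out all of the data over an open subset of the $t$-line. For $t$ outside a finite set $\Sigma$, the specialized data again satisfy the conditions of Lemma~\ref{reduction} and Section~\ref{construction}. Enlarging $\Sigma$, we may assume that the ideals $I_t = (g_1, \ldots, g_r)$ form a flat family of radical ideals, and that $I_t$ is the ideal of $V_t$. By Theorem~\ref{big}, $I_t$ is a multiplier ideal if and only if $M_t$ is big, that is, if and only if $t$ is a root of unity.

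This settles the case $n = 8$. For $n > 8$, extend $I_t$ to the larger polynomial ring. If $I_t$ is a multiplier ideal, then so is its extension, by smooth pullback. Conversely, suppose the extension agrees with a multiplier ideal on a neighborhood of the origin. Restricting to a general fiber of $\A^n \to \A^{n-8}$ commutes with forming multiplier ideals \cite[Theorem 9.5.35]{Laz04}, so $I_t$ is a multiplier ideal. Theorem~\ref{family} follows. \qed

\end{document}
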